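\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Nota}[Theo]{Notation}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Is}{I_{\mathrm{simple}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Interaction strength and simple geodesics]{Interaction strength and simple geodesics on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the interaction strength of a closed hyperbolic surface, which is the best constant bounding the intersection number of two closed geodesics by the product of their lengths, with the constant obtained from simple geodesics alone. Torkaman asked whether the two always agree. We show that their largest ratio in genus $g$ is asymptotic to $\kappa\log g$, where $\kappa>0$ is an extremal constant for pairs of pants. We also answer her other questions on this invariant. In every genus there are surfaces on which no pair of closed geodesics attains the interaction strength, and on every surface the analogous constant for self-intersections is strictly larger than half of it.
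\end{abstract}

\maketitle

\section{Introduction}
This paper is about how often two closed geodesics of prescribed lengths can cross on a closed oriented hyperbolic surface $X$ of genus $g\geq 2$, and about which geodesics cross the most. The relevant invariant is the \emph{interaction strength}
\[ I(X):=\sup_{\alpha,\beta}\frac{i(\alpha,\beta)}{l(\alpha)l(\beta)}, \]
where $\alpha,\beta$ range over closed geodesics. The geometric intersection number $i$ counts pairs of parameters, so that $i(\gamma,\gamma)$ is twice the number of double points of $\gamma$. Torkaman \cite{Tor} studied this invariant on the moduli space $\Mg$ together with two variants: $\Is(X)$, where $\alpha$ and $\beta$ are required to be simple, and $I_\Delta(X)$, where $\alpha=\beta$. She proved the following.

\begin{Theo}[\cite{Tor}]\label{theo:Tor}
Fix $g\geq2$. On $\Mg$ one has $I/2\leq I_\Delta\leq I$ and $\Is\geq c_gI$ for some $c_g>0$. As $s=\sys(X)$ tends to $0$, both $I(X)$ and $\Is(X)$ are equivalent to $1/(2s\log(1/s))$.
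\end{Theo}

She then asked three questions \cite[Section 1]{Tor}.
\begin{enumerate}
\item[(Q1)] Is $I(X)$ attained by a pair of closed geodesics? Is it attained by simple ones for almost every $X$?
\item[(Q2)] Is $\Is(X)=I(X)$ for every $X$?
\item[(Q3)] Is $I_\Delta(X)=I(X)/2$ for every $X$?
\end{enumerate}

We show that all the answers are negative. Our main result determines how far the equality in (Q2) can fail. For a hyperbolic pair of pants $P$ with geodesic boundary, define $I(P)$ as above, let $s(P)$ be the length of the shortest boundary component, and set
\[ \kappa:=\sup_P\ s(P)\,I(P). \]

\begin{Theo}\label{theo:main}
The constant $\kappa$ is finite, $\kappa>0.15$, and
\[ \lim_{g\to\infty}\ \frac{1}{\log g}\ \sup_{X\in\Mg}\frac{I(X)}{\Is(X)}=\kappa. \]
\end{Theo}

Nearby surfaces are bi-Lipschitz with constant close to $1$, so $I$ and $\Is$ are continuous. Hence:

\begin{Cor}\label{cor:open}
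For every large enough $g$, the inequality $\Is<I$ holds on a non-empty open subset of $\Mg$. On this subset no pair of simple closed geodesics attains $I$.
\end{Cor}

This settles (Q2) and the second part of (Q1). In the other direction, the equality in (Q2) holds exactly, and not only asymptotically, when the systole is small in terms of the genus. We use this to answer the first part of (Q1).

\begin{Theo}\label{theo:thin}
There is a universal constant $K$ such that, for every $g\geq2$:
\begin{enumerate}
\item[(i)] if $X\in\Mg$ and $\sys(X)\leq g^{-K}$, then $I(X)=\Is(X)$;
\item[(ii)] there are uncountably many $X\in\Mg$ for which no pair of closed geodesics attains $I(X)$.
\end{enumerate}
\end{Theo}

Finally, the equality in (Q3) never holds.

\begin{Theo}\label{theo:diag}
Every closed oriented hyperbolic surface satisfies $I_\Delta(X)>I(X)/2$.
\end{Theo}

\subsection{History and motivations.}
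Quadratic bounds for intersection numbers in terms of lengths appear in the work of Basmajian \cite{Bas}. The analogue of $I$ for the algebraic intersection was studied by Massart and Muetzel \cite{MM} and by Jiang and Pan \cite{JP}. Multiplied by the area, it is known as KVol, and it has been computed on several families of translation surfaces \cite{BLM,Bou}. It is the norm of the intersection form for the stable norm, and it can always be computed with simple curves. As pointed out in \cite{Bou}, this reduction is not available for the geometric intersection.

Torkaman's questions are motivated by Thurston's theory of stretch maps \cite{Thu}. For two marked hyperbolic surfaces, the supremum of the ratio of the lengths of a closed curve is unchanged if one restricts to simple curves, and it is generically attained by a simple curve. Theorem \ref{theo:main} shows that the interaction strength behaves differently, even up to a constant factor independent of the genus.

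Our upper bounds come from cutting geodesics into arcs, sorting the arcs into a few types, and comparing crossings with lengths type by type. This technique is used with collars in \cite{Tor}, and with polygonal decompositions in \cite{BLM,Bou}, where it yields exact values. Our examples are built from surfaces with logarithmic systole. Such surfaces go back to Brooks and to Buser and Sarnak \cite{BS}, and they exist in every genus by Liu and Petri \cite{LP}; see \cite{KS,Cai} for better constants.

\subsection{Questions.}
We do not determine the first genus in which Corollary \ref{cor:open} holds, and we do not know whether $I=\Is$ throughout $\mathcal{M}_2$. The numerical value of $\kappa$ is also unknown. Lastly, one may ask whether $I(X)$ is attained for almost every $X$ by closed geodesics that are allowed to be non-simple.

\subsection*{Outline.}
Section \ref{sec:prelim} contains estimates on crossings of segments and on curves crossing a given simple geodesic. Theorem \ref{theo:main} is proved in Section \ref{sec:main}. Section \ref{sec:thin} deals with surfaces having a short geodesic and proves Theorem \ref{theo:thin}. Theorem \ref{theo:diag} is proved in Section \ref{sec:diag}.

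\section{Preliminaries}\label{sec:prelim}
We refer to \cite{Bus} for hyperbolic trigonometry and for the collar theorem. All surfaces are oriented. A set of pairs of pants is called \emph{compact} if the boundary lengths range over a compact subset of $(0,\infty)^3$. We write $\widehat P$ for the complete surface obtained by adding funnels to $P$, and $P^+$ for the closed $1$-neighborhood of $P$ in $\widehat P$.

\subsection{Subdivision into segments}
Let $Z=\HH^2/\Gamma$ be a complete hyperbolic surface in which every non-contractible loop has length at least $s>0$. For geodesic segments $\sigma,\tau$, let $|\sigma\cap\tau|$ be the number of pairs of parameters at which they meet transversally. This is also the number of $\gamma\in\Gamma$ such that a fixed lift $\tilde\sigma$ meets $\gamma\tilde\tau$ transversally.

\begin{Nota}
$N_Z(T)$ is the maximum of $|\sigma\cap\tau|$ over segments of length at most $T$.
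\end{Nota}

Cutting large multiples of two closed geodesics into segments of length $T$ gives $I(Z)\leq N_Z(T)/T^2$. Two segments shorter than $s/2$ cross at most once, so that, as in \cite{Tor},
\begin{equation}\label{eq:crude}
N_Z(T)\leq(2T/s+1)^2\qquad\text{and}\qquad I(Z)\leq4/s^2 .
\end{equation}
If $\Gamma$ is cyclic, two lifts can cross only if their projections to the axis overlap. Hence
\begin{equation}\label{eq:annulus}
N_Z(T)\leq 2T/s+1\qquad\text{if $Z$ is a disc or an annulus.}
\end{equation}
A geodesic arc staying at distance at least $1$ from a line projects onto an interval of length at most $2\arcsinh(1/\sinh1)<2$. The same argument therefore gives:
\begin{enumerate}
\item[(F)] Two geodesic arcs in a funnel with boundary length $\varepsilon$, both at distance at least $1$ from the boundary, cross at most $4/\varepsilon+1$ times.
\end{enumerate}

For pairs of pants, subdividing into long segments loses nothing in the limit.

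\begin{Lem}\label{lem:closing}
As $T\to\infty$, we have $N_{\widehat P}(T)\leq(I(P)+o(1))T^2$, uniformly for $P$ in a compact set.
\end{Lem}
\begin{proof}
Let $\sigma_n,\tau_n\subset\widehat P_n$ have length at most $T_n\to\infty$. It suffices to prove $|\sigma_n\cap\tau_n|\leq I(P_n)T_n^2+O(T_n)$ along a subsequence. We may assume that the holonomies $\rho_n$ converge to the holonomy $\rho$ of a pair of pants. By convexity, each segment has at most two components outside $P_n^+$, and by (F) these contribute $O(1)$ crossings. So we may assume that both segments lie in $P_n^+$. We may also assume that their lengths tend to infinity, since otherwise there are $O(T_n)$ crossings.

Fix $o\in\HH^2$. Lift $\sigma_n$ so that its endpoints are at bounded distance from $o$ and from $h_no$, with $h_n\in\Gamma_n$, the image of $\rho_n$. We may assume that $h_no\to\xi$ and $h_n^{-1}o\to\zeta$ in $\partial\HH^2$. As $\rho$ is non-elementary, there is an element $f$ with $\rho(f)^{-1}\zeta\neq\xi$. Put $\gamma_n=h_n\rho_n(f)$. The points $\gamma_no$ and $\gamma_n^{-1}o$ converge to distinct points of $\partial\HH^2$, so the axis of $\gamma_n$ stays at bounded distance from $o$. Thus one period $\sigma_n'$ of this axis has its endpoints within a bounded distance $r$ of those of $\tilde\sigma_n$. It projects to a closed geodesic $\alpha_n$ of length at most $T_n+2r$. Define $\tau_n'$ and $\beta_n$ in the same way.

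There are $O(T_n)$ elements $\gamma\in\Gamma_n$ for which an endpoint of one of $\tilde\sigma_n,\gamma\tilde\tau_n$ is within distance $2r$ of the other segment. For any other $\gamma$, move the four endpoints along geodesics to those of $\sigma_n'$ and $\gamma\tau_n'$. By convexity of the distance, no endpoint touches the other segment during the motion, so a crossing persists. Therefore
\[ |\sigma_n\cap\tau_n|\leq i(\alpha_n,\beta_n)+O(T_n)\leq I(P_n)(T_n+2r)^2+O(T_n), \]
and $I(P_n)$ is bounded by \eqref{eq:crude}.
\end{proof}

\subsection{Curves crossing a simple geodesic}
Let $a$ be a simple closed geodesic on $X\in\Mg$, and set
\[ J(a):=\sup_\beta\ i(a,\beta)/l(\beta), \]
where $\beta$ ranges over all closed geodesics. The number $i(a,\beta)$ is the translation length $\|\beta\|$ of $\beta$ on the tree dual to the lifts of $a$.

\begin{Def}
A closed curve is \emph{reduced} with respect to $a$ if it consists of $n$ essential arcs of the surface cut along $a$, joined by paths in $a$, in such a way that each arc leaves $a$ on the side opposite to the one on which the previous arc arrived.
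\end{Def}

The lifts of a reduced curve do not backtrack in the tree, so its intersection number with $a$ is $n$. We also use two properties of translation lengths on trees, which follow from the axioms of Culler and Morgan \cite{CM}:
\begin{gather}
\|uv\|\leq\max\{\|u\|+\|v\|,\ \|uv^{-1}\|\},\label{eq:CM1}\\
\max\{\|uv\|,\ \|uv^{-1}\|\}\geq\|u\|+\|v\|\quad\text{if }\|u\|,\|v\|>0.\label{eq:CM2}
\end{gather}

\begin{Lem}\label{lem:simple}
The supremum $J(a)$ is unchanged if $\beta$ is required to be simple, so that $\Is(X)\geq J(a)/l(a)$. A primitive closed geodesic attaining $J(a)$ is simple, and two such geodesics do not cross.
\end{Lem}
\begin{proof}
Let $\beta$ be primitive and non-simple, with $\|\beta\|>0$. Split it at a self-crossing as a product of loops $uv$. The loops $u$, $v$ and $uv^{-1}$ have corners, so their geodesic lengths satisfy $l(u)+l(v)<l(\beta)$ and $l(uv^{-1})<l(\beta)$. By \eqref{eq:CM1}, one of the three is shorter than $\beta$ and has a strictly larger ratio $\|\cdot\|/l$. Only finitely many closed geodesics are shorter than $\beta$, so repeating this step leads to a simple one.

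If two geodesics $u,v$ attaining $J(a)$ cross, base them at a crossing point. Then $l(uv^{\pm1})<l(u)+l(v)$, and \eqref{eq:CM2} gives a ratio larger than $J(a)$.
\end{proof}

\begin{Lem}\label{lem:dual}
Let $\varepsilon=l(a)$ and $w=\log g+\max\{0,\log(1/\varepsilon)\}+4$. Then $J(a)\geq1/(2w+\varepsilon)$. If $X$ cut along $a$ contains an essential arc of length $d$ with both endpoints on the same copy of $a$, then $J(a)\geq1/(w+d/2+\varepsilon)$.
\end{Lem}
\begin{proof}
Cut along $a$ and grow a collar from one of the two copies of $a$. An embedded collar of width $w$ would have area $\varepsilon\sinh w>4\pi g$, which is impossible. So there is an essential arc from this copy to the other one of length at most $w$, or from this copy to itself of length at most $2w$. In the first case, closing the arc along $a$ gives $J(a)\geq1/(w+\varepsilon/2)$. Otherwise each copy carries an arc to itself. Two such arcs, one for each copy and of lengths $d_1,d_2$, form a reduced curve of length at most $d_1+d_2+\varepsilon$, so $J(a)\geq2/(d_1+d_2+\varepsilon)$. Both claims follow.
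\end{proof}

\subsection{General strategy.}
A pair of pants contains closed geodesics that cross, but no simple closed geodesics that cross. Suppose that $P\subset X$ is isolated, in the sense that a geodesic leaving $P$ must travel about $2\log g$ before coming back, which is the most that the area allows. Suppose also that the rest of $X$ has large systole. Then $I(X)\geq I(P)$, while the best pair of simple curves should be the shortest boundary component of $P$ and a curve crossing it twice. This gives
\[ \Is(X)\approx\frac{2}{s(P)\cdot2\log g},\qquad\text{hence}\qquad\frac{I(X)}{\Is(X)}\gtrsim s(P)I(P)\log g. \]
We construct such surfaces, and then show that there is no other way to obtain a ratio of order $\log g$. For the second step we need to exclude surfaces with very small systole, uniformly in the genus. This is done by the following estimate, whose proof in Section \ref{sec:collars} is independent of Section \ref{sec:main}.

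\begin{Prop}\label{prop:thin}
There is a universal $s_0>0$ such that every closed hyperbolic surface with systole $s\leq s_0$ satisfies $I(X)\leq 1/(2s\log(1/s))$.
\end{Prop}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

\subsection{Outline.}
We first make precise the notion of an isolated pair of pants.

\begin{Def}
A pair of pants $P\subset X$ with geodesic boundary is \emph{$(S,W)$-isolated} if every closed geodesic not contained in $P$ has length at least $S$, and every geodesic arc with endpoints on $\partial P$ and interior outside $P$ has length at least $W$.
\end{Def}

The lower bound rests on two propositions.

\begin{Prop}[Length estimates]\label{prop:lengths}
Let $P$ be a pair of pants and let $0<\eta<1/2$. There is $c>0$ such that, for every large $g$, some $X\in\Mg$ contains a $(c\log g,\,(2-3\eta)\log g)$-isolated pair of pants $P'$ with the following properties. Under a homeomorphism $P\to P'$, the length of each closed geodesic is multiplied by at most $1+\eta$, and the boundary lengths do not decrease.
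\end{Prop}

\begin{Prop}[Intersection estimates]\label{prop:intersections}
For every compact set $\mathcal K$ of pairs of pants there is a constant $C$ with the following property. If $X$ contains an $(S,W)$-isolated pair of pants $P\in\mathcal K$, where $0<S\leq W/2$ and $S^2\geq CW$, then
\[ \Is(X)\leq\frac{2}{s(P)(W-2)}. \]
\end{Prop}

They are proved in Sections \ref{sec:lengths} and \ref{sec:intersections}, and combined in Section \ref{sec:lower}. The upper bound is proved in Section \ref{sec:upper}.

\subsection{Study of the lengths}\label{sec:lengths}
We will build metrics of variable curvature and then uniformize them. Let $m$ be a smooth metric of curvature at most $-1$ on a closed surface, and let $m_{\mathrm{hyp}}$ be the conformal hyperbolic metric. We use two forms of the Schwarz lemma, in which the inequalities compare lengths of tangent vectors.
\begin{enumerate}
\item[(S1)] $m_{\mathrm{hyp}}\geq m$ everywhere (Ahlfors \cite{Ahl}).
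\item[(S2)] If $m$ has curvature $-1$ on the ball of radius $w$ about $x$, then $m_{\mathrm{hyp}}\leq\coth(w/2)\,m$ at $x$.
\end{enumerate}
For (S2), apply the Schwarz--Pick lemma to the ball of radius $w$ in the universal cover, which is isometric to a hyperbolic ball.

The metric $dr^2+f(r)^2d\theta^2$ has curvature $-f''/f$. The next lemma therefore allows us to smooth a gluing along a circle while keeping the curvature at most $-1$.

\begin{Lem}\label{lem:neck}
Let $f_1,f_2$ be positive solutions of $f''=f$ on $[r_0-1,r_0+1]$, with $f_1(r_0)=f_2(r_0)$ and $f_1'(r_0)<f_2'(r_0)$. There is a smooth function $f\geq\max(f_1,f_2)$ with $f''\geq f$, equal to $f_1$ near $r_0-1$ and to $f_2$ near $r_0+1$.
\end{Lem}
\begin{proof}
The ratio $f_2/f_1$ is strictly increasing. Let $\chi(t)\geq|t|$ be smooth, convex, and equal to $|t|$ outside a small neighborhood of $0$. The function
\[ M(x,y)=\frac{x+y}{2}\Big(1+\chi\Big(\frac{x-y}{x+y}\Big)\Big) \]
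is convex and homogeneous of degree one on the positive quadrant. Set $f=M(f_1,f_2)$. Convexity and Euler's identity give $f''\geq M_xf_1+M_yf_2=f$. The other properties hold if the neighborhood of $0$ is small enough.
\end{proof}

By \cite{LP} (see also \cite[Theorem 1.1]{KS}), there is $c_0>0$ such that in every large genus $k$ some closed hyperbolic surface has systole at least $c_0\log k$. We need such a surface to contain in addition a disc of almost the largest possible radius.

\begin{Lem}\label{lem:disc}
For $0<\eta<1/2$ there is $c>0$ such that, in every large genus $h$, some closed hyperbolic surface has systole at least $c\log h$ and a point of injectivity radius at least $(1-\eta)\log h$.
\end{Lem}
\begin{proof}
We first obtain a surface of genus at most $h/2$ by completing partial gluings, as in Stallings' proof of M.~Hall's theorem \cite{Sta}. We then adjust the genus. Below, $C$ denotes universal constants.

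\emph{Step 1.} Let $k=\lceil h^{\eta/10}\rceil$ and $R=(1-\eta/2)\log h$. Let $Z$ have genus $k$ and systole at least $c_0\log k\geq1$, so that its diameter is at most $Ck$. Fix $z\in Z$. Subdividing the Delaunay cells of the lifts of $z$ gives a geodesic triangulation of $Z$ with the single vertex $z$, with $4k-2$ triangles, and with edges of length at most $Ck$.

Let $B\subset\HH^2$ be an open ball of radius $R$, and let $\mathcal T$ be the set of lifted triangles meeting $B$. A lifted triangle is covered by $Ck$ unit discs, and at most $Ce^R$ translates of a unit disc meet $B$. Hence $n:=|\mathcal T|\leq Ck^2e^R$.

Take $n$ copies of each triangle of $Z$, and identify the elements of $\mathcal T$ with distinct copies of their projections. For each edge $e$ of $Z$, the lifts of $e$ meeting $B$ define a partial bijection between the $n$ copies of one side of $e$ and the $n$ copies of the other side. Extend it to a bijection and glue accordingly. We obtain a cover of $Z$ branched only over $z$, into which $B$ embeds by a local isometry. Let $Y_0$ be the component containing $B$, and let $p$ be the center of $B$. The Euler characteristic shows that the genus $k'$ of $Y_0$ satisfies $k\leq k'\leq Ck^3e^R$, so $k'\leq h/2$ for large $h$.

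For the metric pulled back from $Z$, a non-contractible loop based at $p$ must leave $B$, so it has length at least $2R$. A shortest curve in a non-trivial free homotopy class either projects to a closed geodesic of $Z$, or contains a segment projecting to a geodesic loop at $z$. In both cases its length is at least $\sys(Z)$. By the Schwarz--Pick lemma for $Y_0\to Z$, both bounds remain true for the hyperbolic metric of $Y_0$, which we use from now on.

\emph{Step 2.} Let $Z'$ have genus $h-k'$ and systole at least $c_0\log(h/2)$. Put $S=c_1\log h$, where $0<c_1\leq\eta/4$ is independent of $h$ and so small that $Y_0$ and $Z'$ have systole at least $S$. Choose $q\in Y_0$ at distance $R-S$ from $p$, and choose any $q'\in Z'$. Remove the discs of radius $\rho=\log S$ about $q$ and $q'$, glue the two boundary circles, and apply Lemma \ref{lem:neck} to $\sinh(\rho-r)$ and $\sinh(\rho+r)$. We get a metric of curvature at most $-1$ in genus $h$, in which the ball $B(p,R-2S)$ is unchanged.

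What remains of $B(q,S/2)$ and $B(q',S/2)$ is an annulus. A closed curve of length less than $S/8$ is contained either in this annulus or in an embedded disc away from the neck. In the annulus, non-contractible curves have length at least $2\pi\sinh\rho>S$. So the systole is at least $S/8$. Since $R-2S\geq(1-\eta)\log h$, we conclude by (S1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lengths}]
Let $L_1,L_2,L_3$ be the boundary lengths of $P$. Fix $w$ so large that $\coth(w/2)\leq1+\eta$ and that the numbers $\rho_j$ defined by
\[ 2\pi\sinh\rho_j=L_j\cosh(w+1) \]
exceed $1$. Write $g=h_1+h_2+h_3$ with $h_j\geq g/4$. Lemma \ref{lem:disc} gives surfaces $Y_j$ of genus $h_j$ and points $p_j\in Y_j$ of injectivity radius at least $R:=(1-\eta)\log(g/4)$.

Glue the three surfaces $Y_j\setminus B(p_j,\rho_j)$ to the boundary circles of the $(w+1)$-neighborhood of $P$ in $\widehat P$. Smooth the necks by Lemma \ref{lem:neck}, applied at $r_0=w+1$ to
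\[ f_1(r)=\frac{L_j}{2\pi}\cosh r,\qquad f_2(r)=\sinh(r-r_0+\rho_j). \]
The lemma applies because $\tanh r_0<1<\coth\rho_j$. We get a metric $m$ of curvature at most $-1$ in genus $g$, which is unchanged on the $w$-neighborhood of $P$. Let $X$ be the conformal hyperbolic surface, and let $P'\subset X$ be the geodesic pair of pants isotopic to $P$.

By (S2), the lengths of closed geodesics of $P$ are multiplied by at most $1+\eta$. The boundary components of $P$ are geodesics of the negatively curved metric $m$, so they minimize $m$-length in their homotopy classes. By (S1), the boundary lengths do not decrease. In particular $P'$ stays in a compact set as $g$ grows.

Let $U(t)$ be the topological pair of pants formed by the $(w+1)$-neighborhood of $P$ and the three annuli $B(p_j,t)\setminus B(p_j,\rho_j)$. Choose $c>0$ such that $c\log g$ is less than $R/4$ and less than each $\sys(Y_j)/4$. Consider a closed curve of $m$-length less than $c\log g$. If it meets $U(R/2)$, it is contained in $U(R)$. Otherwise it lies in an embedded disc of some $Y_j$ away from the neck. So it can be homotoped into $P$. By (S1), every closed geodesic of $X$ shorter than $c\log g$ lies in $P'$.

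Finally, let $\sigma$ be a geodesic arc of $X$ with endpoints on $\partial P'$ and interior outside $P'$. The boundary components are separating, so both endpoints are on the same one. Close $\sigma$ by an essential arc of $P'$ of bounded length. The resulting curve is reduced, and it has intersection number $2$ with this boundary component. It must therefore meet $P$ and leave $U(R)$, so its $m$-length is at least $2R-O(1)$. By (S1), $l(\sigma)\geq2R-O(1)\geq(2-3\eta)\log g$ for large $g$.
\end{proof}

\subsection{Study of the intersections}\label{sec:intersections}
In this subsection the implied constants depend only on $\mathcal K$. Inside a pair of pants, simple arcs cross only linearly often.

\begin{Lem}\label{lem:inner}
Let $P\in\mathcal K$, and let $\sigma,\tau$ be simple geodesic arcs in $P^+$ with endpoints on $\partial P^+$. Then
\[ |\sigma\cap\tau|\leq\frac{2\,(l(\sigma)+l(\tau))}{s(P)}+O(1). \]
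\end{Lem}
\begin{proof}
In the universal cover of $P^+$, two lifts can cross only if their endpoints are linked. Suppose first that $\sigma$ is inessential. Being simple, it has a lift whose endpoints are at most one period apart on a boundary line. At most four lifts of $\tau$ have an endpoint between them, so $|\sigma\cap\tau|\leq4$.

We may thus assume that both arcs are essential. Up to sliding the endpoints, there are six essential simple arcs in a pair of pants. So $\sigma$ is homotopic, with fixed endpoints, to a path that spirals $t_1$ turns in a thin collar of $\partial P^+$, follows one of six orthogeodesics, and then spirals $t_2$ turns. Here $t_1,t_2\geq0$ are real numbers.

Let $d$ be the length of the part of this orthogeodesic in $P$; it is bounded below on $\mathcal K$. Project the endpoints of a lift of $\sigma$ to the two lifts of $\partial P$ that it joins. The projections are at distances $u_1,u_2$ from the feet of the common perpendicular, with $u_j\geq t_js(P)$. Hence
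\[ \cosh(l(\sigma)+2)\geq\cosh u_1\cosh u_2\cosh d-\sinh u_1\sinh u_2\geq(\cosh d-1)\cosh u_1\cosh u_2, \]
and so $t_1+t_2\leq l(\sigma)/s(P)+O(1)$. Define $t_1',t_2'$ similarly for $\tau$.

Two spirals of $t$ and $t'$ turns cross at most $t+t'+1$ times, and the middle parts cross $O(1)$ times. Lifts with linked endpoints must cross for every choice of representatives. Therefore $|\sigma\cap\tau|\leq2(t_1+t_2)+2(t_1'+t_2')+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intersections}]
The hypotheses imply $S\geq2C$, so we may assume that $S$ and $W$ are large. The open $W/2$-neighborhood of $P$ in $\widehat P$ embeds in $X$. Let $\alpha$ be a simple closed geodesic that is not a component of $\partial P$; it is not contained in $P^+$. Call \emph{inner arcs} its passages through the interior of $P^+$, and \emph{outer arcs} the complementary arcs. Let $n$ be the number of inner arcs, $x$ their total length, and $y=l(\alpha)-x$.

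The distance to $P$ is convex along a geodesic in a funnel. So if $n\geq1$, each outer arc leaves the $W/2$-neighborhood of $P$ and has length at least $W-2$. Thus $y\geq n(W-2)$. If $n=0$, the only outer arc is $\alpha$, and $y\geq S$.

Each inner arc meets $\partial P$ at most twice. A component $a$ of $\partial P$ therefore satisfies
\[ \frac{i(a,\alpha)}{l(a)l(\alpha)}\leq\frac{2n}{s(P)\,y}\leq\frac{2}{s(P)(W-2)}. \]

Now let $\beta$ be a second simple closed geodesic that is not a component of $\partial P$, with data $n',x',y'$. Cut the outer arcs of $\alpha$ and $\beta$ into pieces of length between $S/6$ and $S/3$. We claim that two pieces cross $O(1)$ times. If they cross at least twice, they contain a non-contractible loop of length at most $2S/3$. The closed geodesic homotopic to this loop lies in $P$, and its length is bounded below on $\mathcal K$. By the formula for the displacement of a hyperbolic isometry, the loop is within distance $S/3+O(1)$ of $P$. Both pieces are then within distance $2S/3+O(1)<W/2$ of $P$. They lie in one funnel, and the claim follows from (F).

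The outer arcs thus contribute $O(yy'/S^2)$ crossings. Adding the inner arcs with Lemma \ref{lem:inner}, we get
\begin{align*}
i(\alpha,\beta)&\leq\frac{2(xn'+x'n)}{s(P)}+O(nn')+O\Big(\frac{yy'}{S^2}\Big)\\
&\leq\frac{2(xy'+x'y)}{s(P)(W-2)}+O\Big(\frac{yy'}{S^2}\Big)\leq\frac{2(x+y)(x'+y')}{s(P)(W-2)},
\end{align*}
where the last inequality holds if $S^2\geq CW$ with $C$ large enough.
\end{proof}

\subsection{Lower bound}\label{sec:lower}
Fix $P$ and $\eta$, and take $X$ and $P'$ from Proposition \ref{prop:lengths}. Then
\[ I(X)\geq I(P')\geq I(P)/(1+\eta)^2. \]
After decreasing $c$ if necessary, Proposition \ref{prop:intersections} applies for large $g$ with $S=c\log g$ and $W=(2-3\eta)\log g$. Since $s(P')\geq s(P)$,
\[ \frac{I(X)}{\Is(X)}\geq\frac{s(P)I(P)}{(1+\eta)^2}\cdot\frac{(2-3\eta)\log g-2}{2}. \]
Letting $g\to\infty$, then $\eta\to0$, and taking the supremum over $P$, we obtain
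\begin{equation}\label{eq:liminf}
\liminf_{g\to\infty}\frac1{\log g}\sup_{\Mg}\frac{I}{\Is}\geq\kappa.
\end{equation}
If all boundary lengths of $P$ equal $2$, a figure-eight geodesic $\gamma$ satisfies $\cosh(l(\gamma)/2)=2\cosh^21+\cosh1$. Thus $l(\gamma)<5.06$ and $\kappa\geq2\cdot2/5.06^2>0.15$.

\begin{Rema}
The same estimate shows that $\Is<I$ occurs in large genus on surfaces with arbitrarily small systole. So the threshold in Theorem \ref{theo:thin}(i) has to depend on $g$.
\end{Rema}

\subsection{Upper bound}\label{sec:upper}
Let $X\in\Mg$ have systole $s$, and recall that $s\leq2\log(4g-2)$ \cite[Lemma 5.2.1]{Bus}. Lemmas \ref{lem:simple} and \ref{lem:dual} give $\Is(X)\geq1/(s(2w+s))$, with $w$ as in Lemma \ref{lem:dual}. Together with \eqref{eq:crude} and Proposition \ref{prop:thin}, this yields a universal $C$ such that
\begin{equation}\label{eq:ratio}
\frac{I(X)}{\Is(X)}\leq
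\begin{cases}
\dfrac{C\log g}{s}&\text{if }s\geq s_0,\\[2ex]
1+\dfrac{C\log g}{\log(1/s)}&\text{if }s\leq s_0.
\end{cases}
\end{equation}
The ratio is therefore $O(\log g)$, and $\kappa$ is finite by \eqref{eq:liminf}.

Now consider surfaces $X_g$, along a sequence of genera tending to infinity, such that
\[ \frac{I(X_g)}{\Is(X_g)\log g}\longrightarrow\lambda>0. \]
We must show that $\lambda\leq\kappa$. By \eqref{eq:ratio}, the systoles stay in an interval $[s_1,s_2]$ with $s_1>0$. So $I(X_g)$ is bounded, and $\Is(X_g)\to0$. Also $\Is(X_g)\log g$ is bounded below, so $I(X_g)\geq b$ for some $b>0$ and all large $g$.

For a connected graph $G$ in a surface, let $\Sigma(G)$ be a regular neighborhood of $G$ together with all complementary discs. It is a $\pi_1$-injective subsurface.

\begin{Lem}\label{lem:pants}
Fix $T$. For $g$ large, if $G\subset X_g$ is the union of two crossing segments of length at most $T$, then $\Sigma(G)$ is a disc, an annulus or a pair of pants.
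\end{Lem}
\begin{proof}
By \eqref{eq:crude}, the number of edges of $G$ is bounded independently of $g$. So the pair $(\Sigma(G),G)$ has finitely many possible topological types. Every type not listed in the statement contains two simple closed curves with positive intersection number. Fix such a pair for each type, represented by edge paths in $G$. Their lengths are bounded in terms of $T$ and $s_1$. If such a type occurred for infinitely many $g$, this would contradict $\Is(X_g)\to0$.
\end{proof}

Choose $T_g\to\infty$ so slowly that Lemma \ref{lem:pants} holds in $X_g$ with $T=T_g$. Let $\sigma,\tau$ realize $N_{X_g}(T_g)\geq bT_g^2$. They lift, with all their crossings, to the cover associated with $\Sigma(\sigma\cup\tau)$. By \eqref{eq:annulus}, this cover is neither a disc nor an annulus for large $g$. So it is $\widehat P_g$ for a pair of pants $P_g$, whose interior embeds in $X_g$.

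We claim that $P_g$ stays in a compact set. Fix $T_0$ with $bT_0^2/4>2T_0/s_1+1$, and cut each of $\sigma,\tau$ into at most $2T_g/T_0$ pieces of length at most $T_0$. Some pair of pieces crosses at least $bT_0^2/4$ times. By \eqref{eq:annulus}, the subsurface of $\widehat P_g$ associated with their union is not a disc or an annulus, so it is isotopic to $P_g$. Its boundary is homotopic to edge paths using each edge at most twice. The boundary lengths of $P_g$ therefore lie in $[s_1,4T_0]$, as claimed.

Lemma \ref{lem:closing} now gives
\[ I(X_g)\leq\frac{N_{X_g}(T_g)}{T_g^2}\leq\frac{N_{\widehat P_g}(T_g)}{T_g^2}\leq I(P_g)+o(1). \]
The shortest boundary component of $P_g$ is joined to itself by an essential arc of bounded length in $P_g$. By Lemma \ref{lem:simple} and the second part of Lemma \ref{lem:dual},
\[ \Is(X_g)\geq\frac{1}{s(P_g)(\log g+O(1))}. \]
Hence $\lambda\leq\limsup s(P_g)I(P_g)\leq\kappa$. With \eqref{eq:liminf}, this proves Theorem \ref{theo:main}.

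\section{Surfaces with a short geodesic}\label{sec:thin}
Call a primitive closed geodesic \emph{short} if its length is at most $2^{-20}$. Short geodesics are simple and pairwise disjoint. Throughout this section, $s=\sys(X)$ is at most a small universal constant $s_0\leq2^{-20}$, and
\[ \Lambda:=\frac{1}{2s\log(1/s)},\qquad I_0:=\max_{a\text{ short}}\frac{J(a)}{l(a)}. \]
By Lemma \ref{lem:simple}, $I_0\leq\Is(X)$.

\subsection{Subdivision along the collars}\label{sec:collars}
For a short geodesic $a$ of length $\varepsilon$, let $C_a$ be the open collar of width $w_a$, where $\cosh w_a=1/\varepsilon$. Put $D_a=2\log(1/\varepsilon)$, and note that $1/(\varepsilon D_a)\leq\Lambda$. By the collar theorem \cite[Section 4.1]{Bus}, the collars of width $w_a+\log2$ are still embedded and disjoint, and the injectivity radius outside the $C_a$ has a universal positive lower bound.

Let $\alpha$ be a primitive closed geodesic that is not short. Its passages through the $C_a$ will be called \emph{arcs}. The \emph{twist} $x$ of an arc is the length of its orthogonal projection to $a$, measured in the universal cover. We write the length of the arc as $x+y$, and distinguish three types.
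\begin{enumerate}
\item A \emph{through arc} joins the two boundary circles of $C_a$. Then $\cosh\frac{x+y}2=\varepsilon^{-1}\cosh\frac x2$, so $y\geq D_a$.
\item A \emph{deep arc} returns to the same boundary circle and has $x\geq\varepsilon^{1/4}$. Then $\sinh\frac{x+y}2=\varepsilon^{-1}\sinh\frac x2$, so $e^{y/2}\geq(1-e^{-x})/\varepsilon\geq\varepsilon^{-3/4}/2$. As $\varepsilon\leq2^{-20}$, this gives $y\geq0.7D_a$.
\item A \emph{shallow arc} returns to the same boundary circle and has $x<\varepsilon^{1/4}$.
\end{enumerate}

\begin{Nota}
Let $u$ be the total twist of the through and deep arcs of $\alpha$, and let $v=l(\alpha)-u$. Primed letters refer to a second primitive geodesic $\beta$ that is not short.
\end{Nota}

The number $v$ is at least the sum of the $y$ over through and deep arcs, plus the length of $\alpha$ outside the collars. In particular $v>0$. Each arc is followed by a stretch of length at least $\log2$ outside the collars, so $\alpha$ has at most $v/\log2$ arcs.

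\begin{Lem}\label{lem:collars}
If $s_0$ is small enough, then
\begin{align}
i(\alpha,\beta)&\leq\Lambda\Big(l(\alpha)l(\beta)-\tfrac14(uu'+vv')\Big),\label{eq:first}\\
i(\alpha,\beta)&\leq I_0\,u\,l(\beta)+3\Lambda\,u'v+\tfrac1{28}\Lambda\,vv'.\label{eq:second}
\end{align}
\end{Lem}
\begin{proof}
We count crossings of two arcs in the same collar by counting lifts with linked endpoints. Two through arcs cross at most $(x+x')/\varepsilon+1$ times. A returning arc of twist $x$ crosses a through arc at most $x/\varepsilon+1$ times, and any other arc at most $2x/\varepsilon+2$ times. So a pair involving a shallow arc has at most $4s^{-3/4}$ crossings. The other pairs have at most $2+k/\varepsilon$ crossings, where $k$ is given by the following table.
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
& through arc of $\beta$ & deep arc of $\beta$\\
\hline
through arc of $\alpha$ & $x+x'$ & $x'$\\
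deep arc of $\alpha$ & $x$ & $2\min(x,x')$\\
\hline
\end{tabular}
\end{center}
Outside the collars, cut both geodesics into pieces of length between $r/2$ and $r$, where $r$ is a universal constant smaller than $\log 2$ and than the injectivity radius there. Two pieces cross at most once, so there are $O(vv')$ such crossings. Altogether,
\[ i(\alpha,\beta)\leq\sum k/\varepsilon+O(s^{-3/4}vv')\leq\sum k/\varepsilon+\tfrac1{28}\Lambda vv', \]
where the sum runs over pairs of non-shallow arcs in a common collar. The last inequality holds for small $s_0$, since $s^{1/4}\log(1/s)\to0$.

If at least one of the two arcs is a through arc, then $k/\varepsilon\leq\Lambda(xy'+x'y)$. If both are deep, then
\[ (x+y)(x'+y')\geq4\sqrt{xx'yy'}\geq2.8\,D_a\min(x,x'), \]
so $k/\varepsilon\leq\frac57\Lambda(x+y)(x'+y')$. In all cases $k/\varepsilon\leq\Lambda\big(xy'+x'y+\frac57(xx'+yy')\big)$. Summing, and using $\frac57+\frac1{28}=\frac34$, we get \eqref{eq:first}.

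For \eqref{eq:second}, observe that $k\leq x+2x'$ if the arc of $\beta$ is a through arc, and $k\leq2x'$ otherwise. The number of through arcs of $\beta$ in $C_a$ is $i(a,\beta)\leq\varepsilon I_0\,l(\beta)$. So the terms $x/\varepsilon$ add up to at most $I_0\,u\,l(\beta)$. Since $y\geq0.7D_a$, we have $2x'/\varepsilon\leq3\Lambda x'y$, and these terms add up to at most $3\Lambda u'v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
It is enough to consider primitive geodesics. If neither is short, apply \eqref{eq:first}. If $a$ is short, each crossing of $\beta$ with $a$ lies on its own through arc, so $i(a,\beta)\leq l(\beta)/D_a\leq\Lambda\,l(a)l(\beta)$.
\end{proof}

\subsection{The extremal pairs}
The following statement contains Theorem \ref{theo:thin}(i).

\begin{Prop}\label{prop:exact}
There is a universal $K$ such that, if $X\in\Mg$ and $\sys(X)\leq g^{-K}$, then $I(X)=\Is(X)=I_0$. Moreover, every pair of primitive closed geodesics attaining $I(X)$ contains a short geodesic.
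\end{Prop}
\begin{proof}
Lemma \ref{lem:dual}, applied to a systole, gives
\[ I_0\geq\frac{1}{s\,(2\log(1/s)+2\log g+9)}. \]
For $K$ large we thus have $s\leq s_0$ and $I_0\geq\frac{19}{20}\Lambda$. A pair containing a short geodesic has ratio at most $I_0$. It remains to show that every other pair of primitive geodesics has ratio strictly less than $I_0$.

Suppose that $i(\alpha,\beta)\geq I_0\,l(\alpha)l(\beta)$, and set $p=u/l(\alpha)$ and $p'=u'/l(\beta)$. By \eqref{eq:first},
\[ pp'+(1-p)(1-p')\leq\tfrac15. \]
The left-hand side exceeds $1/5$ on $(1/5,1]^2$. After exchanging $\alpha$ and $\beta$, we may therefore assume that $u'\leq l(\beta)/5$. Then \eqref{eq:second} gives
\[ i(\alpha,\beta)\leq I_0\,u\,l(\beta)+\Big(\frac35+\frac1{28}\Big)\Lambda\,v\,l(\beta)<I_0\,(u+v)\,l(\beta), \]
which is a contradiction.
\end{proof}

\subsection{Surfaces without an extremal pair}
We now prove Theorem \ref{theo:thin}(ii). The argument uses connectedness, as in the counterexample of Blondel, Theys and Vladimirov to the finiteness conjecture for products of matrices \cite{BTV}.

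Choose a pants decomposition containing a curve $c$ that bounds a one-holed torus $F$, and let $a$ be the curve of the decomposition inside $F$. Give $a$ the length $\varepsilon=g^{-K}$, and all the other curves the length $1$. Fix all the twist parameters except the one along $a$. This gives a family of marked surfaces $X_t$, $t\in\RR$, where $t\mapsto t+\varepsilon$ is a Dehn twist.

A geodesic of length $1$ has a collar of width $\arcsinh(1/\sinh\frac12)>1.4$. Hence $a$ is the only short geodesic of $X_t$. By Proposition \ref{prop:exact}, $I(X_t)$ is attained by closed geodesics if and only if $J(a)$ is attained on $X_t$.

\begin{Lem}\label{lem:unique}
On each $X_t$, at most one unoriented primitive closed geodesic attains $J(a)$.
\end{Lem}
\begin{proof}
Let $\beta$ attain $J(a)$; it is simple by Lemma \ref{lem:simple}. We first show that $\beta\subset F$. Cutting $F$ along $a$ gives a pair of pants in which both copies of $a$ are at the same distance $d$ from $c$. Suppose that an arc $\sigma$ of $\beta\setminus a$ leaves $F$. It crosses the outer half of the collar of $c$ twice, so $l(\sigma)>2d+2.8$.

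Replace $\sigma$ by the following path with the same endpoints. Move along $a$, go perpendicularly to $c$, follow $c$, return perpendicularly to $a$, and move along $a$ again. Along $c$ we make a full turn if the endpoints are on the same copy of $a$, and half a turn otherwise. This path is essential and has length at most $2d+1+\varepsilon$. The new curve is reduced, so it has the same intersection number with $a$, and it is shorter than $\beta$. This is a contradiction.

In a one-holed torus, any two distinct non-peripheral simple closed geodesics cross. We conclude by Lemma \ref{lem:simple}.
\end{proof}

For each unoriented primitive class $\beta$, let $E_\beta$ be the set of $t$ such that $\beta$ attains $J(a)$ on $X_t$. These countably many sets are closed, because length functions are continuous. They are pairwise disjoint by Lemma \ref{lem:unique}.

Suppose that the complement of their union is countable. Adding singletons, we obtain a countable partition of $\RR$ into closed sets. By Sierpi\'nski's theorem \cite{Sie}, a compact interval has no such partition with more than one non-empty part. So $E_\beta=\RR$ for some $\beta$. Comparing $t=0$ with $t=\varepsilon$, we see that both $\beta$ and a Dehn twist of $\beta$ along $a$ attain $J(a)$ on $X_0$. These curves are distinct since $i(a,\beta)>0$, which contradicts Lemma \ref{lem:unique}.

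Therefore $I(X_t)$ is not attained for uncountably many $t$. As the mapping class group is countable, this gives uncountably many points of $\Mg$, and Theorem \ref{theo:thin} is proved.

\section{Self-intersections}\label{sec:diag}
We prove Theorem \ref{theo:diag} using geodesic currents \cite{Bon}. Length and intersection number extend continuously to currents, and weighted closed geodesics are dense. The currents of bounded length form a compact set. The currents with zero self-intersection are the measured laminations, among which weighted simple closed geodesics are dense.

The proof rests on a surgery lemma, which is a partial version of the smoothing operation studied by Luo \cite{Luo}.

\begin{Lem}\label{lem:smoothing}
Let $\mu,\nu$ be measured laminations with $i(\mu,\nu)>0$. There is a current $\gamma$ such that
\[ i(\mu,\gamma)=i(\nu,\gamma)=i(\mu,\nu)\qquad\text{and}\qquad l(\gamma)<l(\mu)+l(\nu). \]
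\end{Lem}
\begin{proof}
Take two crossing leaves of $\mu$ and $\nu$ in $\HH^2$. Let $B$ be a disc centered at the crossing point that embeds in $X$. Choose open neighborhoods $U,V$ of the two leaves in the space of geodesics, so small that geodesics of $U$ and $V$ cross near the center of $B$, at an angle bounded away from $0$ and $\pi$. There is then $c>0$ such that smoothing such a crossing in either way, and straightening inside $B$, saves a length of at least $c$.

Write $\mu=\lim A_n/k_n$ and $\nu=\lim B_n/k_n$ with $k_n\to\infty$. Here $A_n$ consists of an integer number of copies of a simple closed geodesic $\alpha_n$, and $B_n$ of an integer number of copies of a simple closed geodesic $\beta_n$. Since $\mu(U),\nu(V)>0$, there is $c'>0$ such that, for large $n$, at least $c'k_n$ strands of $A_n$ pass through $B$ with a lift in $U$, and likewise for $B_n$ and $V$. Form $\lceil c'k_n\rceil$ disjoint pairs, each made of one strand of each kind. Smooth the crossing of each pair so that a path arriving along $B_n$ turns left onto $A_n$. A path arriving along $A_n$ then turns right onto $B_n$.

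Let $\gamma_n$ be the resulting union of closed curves. Each strand through $B$ is used at most once, so the geodesic length of $\gamma_n$ is at most $l(A_n)+l(B_n)-cc'k_n$.

A component of $\gamma_n$ that turns left onto $\alpha_n$ later leaves it by turning right, hence on the side opposite to the one it came from. So each component is either a copy of $\alpha_n$ or is reduced with respect to $\alpha_n$. Every arc of $B_n\setminus\alpha_n$ is used exactly once, and therefore $i(A_n,\gamma_n)=i(A_n,B_n)$. By symmetry, $i(B_n,\gamma_n)=i(A_n,B_n)$. Any limit point $\gamma$ of $\gamma_n/k_n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:diag}]
Write $I=I(X)$, and suppose that $I_\Delta(X)\leq I/2$. By density,
\begin{equation}\label{eq:quadratic}
i(\omega,\omega)\leq\tfrac12I\,l(\omega)^2\qquad\text{for every current }\omega.
\end{equation}
By compactness, there are currents $\mu,\nu$ of length $1$ with $i(\mu,\nu)=I$. For $\omega=\mu+\nu$, inequality \eqref{eq:quadratic} reads $i(\mu,\mu)+i(\nu,\nu)+2I\leq2I$. So $\mu$ and $\nu$ are measured laminations, and equality holds in \eqref{eq:quadratic} for $\mu+\nu$.

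Apply \eqref{eq:quadratic} to $\mu+\nu+t\gamma$, where $\gamma$ is any current, and compare the terms of order $t$ as $t\to0^+$. We obtain
\[ i(\mu+\nu,\gamma)\leq I\,l(\gamma). \]
For the current of Lemma \ref{lem:smoothing}, the left-hand side equals $2I$ and the right-hand side is strictly less than $2I$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahl} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938).
\bibitem{Bas} A.~Basmajian, \emph{Universal length bounds for non-simple closed geodesics on hyperbolic surfaces}, J. Topol. 6 (2013).
\bibitem{BTV} V.~Blondel, J.~Theys and A.~Vladimirov, \emph{An elementary counterexample to the finiteness conjecture}, SIAM J. Matrix Anal. Appl. 24 (2003).
\bibitem{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).
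\bibitem{Bou} J.~Boulanger, \emph{Algebraic interaction strength for translation surfaces with multiple singularities}, arXiv:2509.05210.
\bibitem{BLM} J.~Boulanger, E.~Lanneau and D.~Massart, \emph{Algebraic intersection in regular polygons}, arXiv:2110.14235.
\bibitem{Bus} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem{BS} P.~Buser and P.~Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994).
\bibitem{Cai} Y.~Cai, \emph{A note on surfaces with large systoles}, arXiv:2608.26660.
\bibitem{CM} M.~Culler and J.~W. Morgan, \emph{Group actions on $\RR$-trees}, Proc. London Math. Soc. 55 (1987).
\bibitem{JP} M.~Jiang and H.~Pan, \emph{Algebraic intersection for hyperbolic surfaces}, preprint, 2024.
\bibitem{KS} M.~G. Katz and S.~Sabourau, \emph{Logarithmic systolic growth for hyperbolic surfaces in every genus}, arXiv:2407.02041.
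\bibitem{LP} M.~Liu and B.~Petri, \emph{Random surfaces with large systoles}, arXiv:2312.11428.
\bibitem{Luo} F.~Luo, \emph{Simple loops on surfaces and their intersection numbers}, J. Differential Geom. 85 (2010).
\bibitem{MM} D.~Massart and B.~Muetzel, \emph{On the intersection form of surfaces}, Manuscripta Math. 143 (2014).
\bibitem{Sie} W.~Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. 13 (1918).
\bibitem{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).
\bibitem{Thu} W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.
\bibitem{Tor} T.~Torkaman, \emph{Intersection number, length, and systole on compact hyperbolic surfaces}, Geom. Dedicata; arXiv:2306.09249.
\end{thebibliography}

\end{document}
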